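\documentclass{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Non-Wieferich primes for CM abelian varieties]{Non-Wieferich primes for abelian varieties with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A prime $\mathfrak{P}$ is a Wieferich prime for a point on an abelian variety if the point is congruent to a torsion point modulo $\mathfrak{P}^2.$ For points on elliptic curves, the infinitude of the non-Wieferich primes has so far been derived only from forms of the $abc$ conjecture. We prove it unconditionally for every point on a CM elliptic curve whose $x$-coordinate is a root of unity of large order. An example is $(\zeta,\sqrt{\zeta^3-\zeta})$ on $y^2=x^3-x,$ with $\zeta$ of prime order greater than $10^9.$ We also prove it for all but finitely many points of bounded height on a curve that generates a CM abelian variety of dimension at least three.
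\end{abstract}

\maketitle

\section{Introduction}

An odd prime $p$ is a Wieferich prime if $2^{p-1}\equiv 1 \pmod{p^2}.$ Such primes are expected to be very rare, but it is difficult to show even that infinitely many primes are not of this kind. Silverman \cite{sil} deduced this from the $abc$ conjecture. An unconditional proof was found only recently by Bachmann \cite{bac}, who used a determinant method of Matsusaka \cite{mat}. Ogarko \cite{oga} then showed that more than a third of the primes are non-Wieferich, and Nishibuchi \cite{nis} obtained a positive proportion in the analogous problem for the Fibonacci numbers. All these results concern points on one-dimensional tori.

Silverman raised the same problem for a point $P$ of infinite order on an elliptic curve $E.$ Here one wants infinitely many primes $\mathfrak{P}$ for which the congruence
\begin{equation}\label{silverman}
\#E(\mathbb{F}_{\mathfrak{P}})\cdot P\equiv O \pmod{\mathfrak{P}^2}
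\end{equation}
fails. For curves over $\mathbb{Q}$ with $j$-invariant $0$ or $1728$ he derived this from the $abc$ conjecture. K\"{u}hn and M\"{u}ller \cite{km} treated other curves, assuming the uniform $abc$ conjecture over number fields. The problem is studied further by Voloch \cite{vol} and, for more general commutative groups, by Katz \cite{katz}. As far as we know, the literature contains no elliptic curve over a number field and no point on it for which the statement has been proved unconditionally.

In this paper we give such points, explicitly, on every elliptic curve with complex multiplication. The argument works for abelian varieties, and we state it in that generality. Let $A$ be an abelian variety over a number field $K$ and let $\mathfrak{P}$ be a prime of good reduction. We call $\mathfrak{P}$ a {\it Wieferich prime} for a point of $A(K)$ if this point is congruent modulo $\mathfrak{P}^2$ to a torsion point of $A(K_{\mathfrak{P}}).$ For an elliptic curve this is equivalent to (\ref{silverman}) when $\mathfrak{P}$ is odd, unramified and prime to $\#E(\mathbb{F}_{\mathfrak{P}}).$

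We say that an abelian variety $A$ over a number field $k$ has {\it CM over} $k$ if ${\rm End}_k(A)\otimes\mathbb{Q}$ contains a product $F$ of number fields with $[F:\mathbb{Q}]=2\dim A,$ and every homomorphism $F\to\overline{k}$ has its image in $k.$ For an elliptic curve this only means that ${\rm End}_k(E)\neq\mathbb{Z}.$ Let $X/k$ be a smooth, projective, geometrically connected curve, and let
$$
f:X\to A \qquad{\rm and}\qquad t:X\to\mathbb{P}^1
$$
be non-constant morphisms over $k.$ For $P\in X(\overline{k})$ put $m:=[k(P):k].$ Given $0<\beta\leq 1,$ consider the primes $\mathfrak{p}$ of $k$ such that
\begin{equation}\label{betadef}
\sum_{\mathfrak{P}|\mathfrak{p},\ \mathfrak{P}\ {\rm Wieferich\ for}\ f(P)}[\mathbb{F}_{\mathfrak{P}}:\mathbb{F}_{\mathfrak{p}}]\geq\beta m,
\end{equation}
where $\mathfrak{P}$ runs over primes of $k(P).$ We denote the upper natural density of this set of primes of $k$ by $\delta_{\beta}(P).$ In particular, if $\delta_1(P)<1$ then $f(P)$ has infinitely many non-Wieferich primes.

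The paper is arranged as follows. In \textsection 2 we study polynomials in $t$ and in abelian integrals on $X.$ Lemma \ref{zero} bounds the number of their zeros, both in characteristic $0$ and in characteristic $p.$ In Proposition \ref{aux} we construct such a polynomial with integer coefficients which vanishes to a high order at all the conjugates of $P,$ and we bound its first non-zero Taylor coefficient $\gamma.$ In \textsection 3.1 we express the Wieferich condition at $p$ in terms of a rational function of degree $O(p)$ on the reduction of $X.$ This is where complex multiplication is used. In \textsection 3.2 we deduce that the Wieferich primes in a long range divide $\gamma.$ With $h$ denoting the absolute logarithmic height, the result is

\begin{theorem}\label{main}
Suppose that $A$ has CM over $k.$ There is a constant $c,$ depending only on $k,A,X,f$ and $t,$ such that the following hold for all $0<\beta\leq1$ and all $P\in X(\overline{k})$ with $m\geq2$ and $t(P)\neq\infty.$

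(i) If $t(P)$ is a root of unity then
$$
\delta_{\beta}(P)\leq c\,\frac{\log m}{\beta^4m}.
$$

(ii) If $f(X)$ is not contained in a translate of an abelian subvariety of dimension at most $2$ then
$$
\delta_{\beta}(P)\leq c\,\frac{h(t(P))+\log m}{\beta^2m^{1/3}}.
$$
\end{theorem}

In the situation of (ii), Northcott's theorem shows that all but finitely many points of bounded height have infinitely many non-Wieferich primes. This applies, for instance, to a Fermat curve of degree at least $4$ in its Jacobian. For elliptic curves, part (i) gives the following.

\begin{corollary}\label{elliptic}
Let $E$ be an elliptic curve in Weierstrass form with CM over $k,$ and let $P\in E(\overline{k})$ be a point such that $x(P)$ is a root of unity of order $N.$

(i) If $N$ is sufficiently large in terms of $E$ and $k,$ then infinitely many primes of $k(P)$ are non-Wieferich for $P.$

(ii) If $N$ is prime, then the primes of $k$ that lie below at least one Wieferich prime for $P$ have upper density $O_{E,k,\varepsilon}(N^{-1/5+\varepsilon}),$ for every $\varepsilon>0.$

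(iii) If $k=\mathbb{Q}(i),$ $E$ is the curve $y^2=x^3-x$ and $N>10^9$ is prime, then the primes of $k$ that lie below a non-Wieferich prime for $P$ have lower density greater than $0.98.$

The three statements also hold when Wieferich primes are defined by (\ref{silverman}).
\end{corollary}

By restriction of scalars, (iii) yields an explicit abelian variety over $\mathbb{Q}$ with a rational point that is non-Wieferich at a positive proportion of the rational primes. The method has limits, however. It needs $m$ to be large, so the problem for a given point of $E(\mathbb{Q})$ remains open, and it does not apply to curves without complex multiplication. Moreover, our densities are those of sets of primes of $k.$ We do not show that the non-Wieferich primes can be taken of degree one in $k(P).$

We close the introduction with the origins of the ideas that we use. Bounding a set of exceptional primes by making all of them in a range divide one non-zero number is the principle of \cite{mat} and \cite{bac}, where the number is a determinant of harmonic sums. Siegel's lemma was combined with congruences modulo many primes by Perelli and Zannier \cite{pz} and by the Chudnovskys \cite{chu}. The study of torsion points on curves modulo $p^2$ goes back to Raynaud \cite{ray}, Coleman \cite{col} and Buium \cite{bui2}, and the function of \textsection 3.1 is the reduction of one of the differential characters of \cite{bui1}, written in the coordinate $t.$ Lemma \ref{zero} is a Wronskian estimate in the manner of Shidlovskii.

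\section{Polynomials in abelian integrals}

Let $C$ be a smooth, projective, connected curve over an algebraically closed field $\Omega,$ and let $t:C\to\mathbb{P}^1$ be a finite separable map. We write $R$ for its ramification divisor, $r$ for the degree of $R,$ and $\partial$ for the derivation $t\,\frac{d}{dt}$ of $\Omega(C).$ A point $Q$ will be called {\it admissible} if $t(Q)\neq0,\infty$ and $Q$ is not in the support of $R.$ At such a point
$$
u:=t/t(Q)-1
$$
is a local parameter, and $\partial=(1+u)\frac{d}{du}.$

For a divisor $Z,$ let $\mathcal{L}(Z)$ denote its Riemann--Roch space. The order of $dt/t$ at a point $z$ equals ${\rm ord}_zR$ if $t(z)\neq0,\infty,$ and is at most ${\rm ord}_zR-1$ otherwise. Therefore every regular differential has the form $w\,dt/t$ with $w\in\mathcal{L}(R),$ and
\begin{equation}\label{poles}
\partial\mathcal{L}(Z)\subseteq\mathcal{L}(Z+2R)
\end{equation}
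for every effective divisor $Z$ whose support contains no admissible point.

Fix $w_1,\cdots,w_e\in\mathcal{L}(R),$ and extend $\partial$ to $\Omega(C)[S_1,\cdots,S_e]$ by $\partial S_i:=w_i.$

\begin{definition}
Let $Q$ be admissible, let $\nu\geq1,$ and let $G\in\Omega(C)[S_1,\cdots,S_e]$ have coefficients that are regular at $Q.$ We say that $G$ {\it vanishes to order $\nu$ at} $Q$ if there are $s_1,\cdots,s_e\in\Omega[[u]]$ such that
$$
\partial s_i\equiv w_i \pmod{u^{\nu-1}}\qquad{\rm and}\qquad G(s_1,\cdots,s_e)\equiv0\pmod{u^{\nu}}.
$$
\end{definition}

The next lemma will be used twice, once over $\overline{k}$ and once over $\overline{\mathbb{F}}_p.$

\begin{lemma}\label{zero}
Let $L\geq1$ and $\rho:=\binom{L+e}{e}.$ Assume that no non-trivial $\Omega$-linear combination of the $w_i$ lies in $\partial\Omega(C).$ If $\Omega$ has characteristic $p>0,$ assume also that $e=1$ and $L<p.$ Let $Z$ be an effective divisor whose support contains no admissible point, and let $G\neq0$ be a polynomial of total degree at most $L$ with coefficients in $\mathcal{L}(Z).$ If $G$ vanishes to order $\nu$ at $q$ distinct admissible points, then
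$$
q(\nu-\rho)\leq\rho(\deg Z+\rho r).
$$
\end{lemma}

\begin{proof}
Let $V$ be the $\Omega(C)$-span of the $\partial^jG,$ for $j\geq0.$ Its dimension $\mu$ is at most $\rho,$ and $G,\partial G,\cdots,\partial^{\mu-1}G$ is a basis.

We first show that $1\in V.$ Let $j$ be the smallest degree of a non-zero element of $V.$ Among the elements of degree $j$ choose one, $B=\sum b_{\alpha}S^{\alpha},$ with the fewest monomials of degree $j,$ and scale it so that one of these has coefficient $1.$ Then $\partial B\in V$ has degree at most $j$ and fewer monomials of degree $j,$ so $\partial B=0.$ Hence $\partial b_{\alpha}=0$ for $|\alpha|=j,$ and these $b_{\alpha}$ lie in $\Omega.$ (In characteristic $p$ there is only one of them, and it is $1.$) Suppose that $j\geq1.$ Let $\epsilon_i$ be the $i$-th unit vector, and choose $\alpha$ with $|\alpha|=j-1$ such that $b_{\alpha+\epsilon_i}\neq0$ for some $i.$ The coefficient of $S^{\alpha}$ in $\partial B$ is
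$$
\partial b_{\alpha}+\sum_i(\alpha_i+1)b_{\alpha+\epsilon_i}w_i=0.
$$
Since the integers $\alpha_i+1\leq L$ are non-zero in $\Omega,$ this contradicts the assumption on the $w_i.$ So $j=0$ and $1\in V.$

Write $1=\sum_{j<\mu}\lambda_j\partial^jG,$ and let $\Delta$ be a non-zero $\mu\times\mu$ minor of the matrix of coefficients of $G,\cdots,\partial^{\mu-1}G.$ By (\ref{poles}), $\Delta$ lies in $\mathcal{L}(\mu Z+\mu(\mu-1)R).$ By Cramer's rule, the functions $\Delta\lambda_j$ are regular at the admissible points. Let $Q$ be one of the $q$ points and let $s=(s_1,\cdots,s_e)$ be as in the definition. By induction on $j,$ the series $(\partial^jG)(s)$ has order at least $\nu-j.$ Hence
$$
\Delta=\sum_{j<\mu}\Delta\lambda_j\cdot(\partial^jG)(s)
$$
has order at least $\nu-\rho$ at $Q.$ Comparing the numbers of zeros and poles of $\Delta$ gives the inequality.
\end{proof}

For the rest of this section we take $C=X_{\overline{k}}$ and $t$ as in the introduction. Put $\kappa:=[k:\mathbb{Q}]$ and $d:=\deg t.$ Let $e\geq2,$ and let $\omega_i=w_i\,dt/t,$ for $1\leq i\leq e,$ be differentials over $k$ such that $w_i\in\mathcal{L}(R)$ and no non-trivial $\overline{k}$-linear combination of the $\omega_i$ is exact.

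Let $P$ be an admissible point and $K:=k(P).$ The integrals of the $\omega_i$ from $P$ are the series
$$
\sigma_i:=\sum_{j\geq1}s_{ij}\frac{u^j}{j}\in K[[u]],\qquad{\rm where}\quad\omega_i=\sum_{j\geq1}s_{ij}u^{j-1}du.
$$
For a place $v$ of $K$ we let $|\cdot|_v$ extend the usual absolute value of $\mathbb{Q}_v,$ and we put $n_v:=[K_v:\mathbb{Q}_v]/[K:\mathbb{Q}].$

\begin{definition}
We say that $P$ has {\it size at most} $H$ if there are real numbers $r_v\geq1,$ almost all equal to $1,$ such that $|s_{ij}|_v\leq r_v^j$ for all $i,j,v,$ and $\sum_vn_v\log r_v\leq H.$
\end{definition}

\begin{example}\label{example}
Let $X$ be the curve $y^2=x^3-x,$ with $t=x,$ $\omega_1=dx/y$ and $\omega_2=dx/x.$ Let $P=(\zeta,\eta),$ where $\zeta\neq\pm1$ is a root of unity. We claim that $P$ has size at most $\log40.$ Put $\lambda:=4\eta^2$ and $u=\lambda z.$ Then $x^3-x=\eta^2(1+4b)$ and $\omega_1=4\zeta\eta(1+4b)^{-1/2}dz,$ where
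$$
b:=\zeta(3\zeta^2-1)z+3\zeta^3\lambda z^2+\zeta^3\lambda^2z^3.
$$
Hence the Taylor coefficients of $\omega_1/dz$ are algebraic integers. In any complex embedding we have $|\eta|\leq\sqrt2$ and $|\lambda|\leq8.$ So for $|z|\leq1/40$ we get $|b|\leq0.116$ and $|\omega_1/dz|<8.$ By Cauchy's inequality the coefficient of $z^{j-1},$ which is $\lambda^js_{1j},$ has absolute value at most $40^j.$ Since $s_{2j}=\pm1,$ we may take $r_v=|\lambda|_v^{-1}$ at the finite places and $r_v=40|\lambda|_v^{-1}$ at the infinite ones. The claim follows from the product formula.
\end{example}

In general we have the following form of Eisenstein's theorem.

\begin{lemma}\label{eisenstein}
There is a constant $c_0$ such that all but finitely many $P\in X(\overline{k})$ are admissible and have size at most $c_0(h(t(P))+1).$
\end{lemma}

\begin{proof}
It is enough to treat one differential $\omega_i=z\,dt.$ Let $\Phi(t,z)=0$ be an irreducible polynomial relation over $k.$ We discard the points that are not admissible, the poles of $z,$ and the zeros of $\frac{\partial\Phi}{\partial z}(t,z).$ At any other point $P,$ write $z=z(P)+y$ with $y\in uK[[u]].$ Taylor's formula for $\Phi$ gives an equation
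$$
y=\sum_{2a+b\geq2}\varphi_{ab}(P)u^ay^b,
$$
where the $\varphi_{ab}$ are finitely many rational functions on $X$ that do not depend on $P.$ By induction on $j,$ the coefficient of $u^j$ in $y$ is a polynomial of degree at most $2j-1$ in the $\varphi_{ab}(P),$ with non-negative integer coefficients. The sum of these coefficients is at most $c_1^j$ for a constant $c_1\geq1,$ because the equation with all the $\varphi_{ab}(P)$ replaced by $1$ has a convergent solution.

Let $B_v$ be the maximum of $1,$ $|t(P)|_v,$ $|z(P)|_v$ and the $|\varphi_{ab}(P)|_v.$ Since $\omega_i=t(P)(z(P)+y)du,$ we can take $r_v=B_v^2$ at the finite places and $r_v=c_1B_v^2$ at the infinite ones. It remains to recall that $h(\varphi(P))=O(h(t(P))+1)$ for each fixed rational function $\varphi$ on $X.$
\end{proof}

We will use Siegel's lemma in the following form \cite[Theorem 2.9.19]{bg}. Suppose that we are given at most $n$ linear forms over $K$ in $U\geq2n[K:\mathbb{Q}]$ unknowns, whose coefficient vectors have logarithmic projective height at most $h_0.$ Then they have a non-zero common zero in $\mathbb{Z}^U$ whose coordinates are at most $\sqrt{U}\exp(h_0)$ in absolute value.

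\begin{proposition}\label{aux}
Let $P$ be an admissible point of size at most $H,$ with $m=[K:k]\geq2.$ Let $L\geq1$ and $n\geq2,$ and put
$$
\rho:=\binom{L+e}{e},\qquad D:=\Big\lceil\frac{2\kappa mn}{\rho}\Big\rceil,\qquad\Lambda:=H+\log(\kappa m)+2\log L+3.
$$
There is a polynomial $\Psi\in\mathbb{Z}[T,S_1,\cdots,S_e],$ of degree less than $D$ in $T$ and of total degree at most $L$ in the $S_i,$ such that
$$
\Psi(t,\sigma_1,\cdots,\sigma_e)=\gamma u^{\nu}+\cdots,\qquad\gamma\in K^{\times},
$$
with the following properties.

(i) We have $n\leq\nu\leq2\kappa dn+O(1).$

(ii) We have
$$
\frac{1}{\kappa m}\sum_{{\rm ord}_{\mathfrak{P}}\gamma>0}\log\#\mathbb{F}_{\mathfrak{P}}\leq2Dh(t(P))+2\Lambda\nu+O(\log n).
$$
The implied constants may depend on all the data except $n.$
\end{proposition}

\begin{proof}
Let $J\geq n.$ We begin by bounding the coefficients of $u^j,$ for $j\leq J,$ in the $\rho D$ series $t^i\sigma^{\alpha}$ with $0\leq i<D$ and $|\alpha|\leq L.$ Recall that $t=t(P)(1+u).$

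The denominators that come from integration are products of at most $L$ positive integers whose sum is at most $J.$ The $l$-th largest of these is at most $J/l.$ So the product divides
$$
d_J:=\prod_{1\leq l\leq L}{\rm lcm}(1,\cdots,\lfloor J/l\rfloor),
$$
and Chebyshev's estimate gives $\log d_J\leq2J(1+\log L).$ At a finite place the coefficients are therefore bounded by
$$
E_v(J):=\max(1,|t(P)|_v)^D\,r_v^J\,|d_J|_v^{-1}.
$$
At an infinite place we use Cauchy's inequality on the circle $|u|=(\kappa mr_v)^{-1}.$ There $|\sigma_i|\leq1$ and $|1+u|^D\leq\exp(D/\kappa m)\leq\exp(n),$ since $\rho\geq3.$ This gives the bound
$$
E_v(J):=\max(1,|t(P)|_v)^D\,(\kappa mr_v)^J\exp(J).
$$
All the $E_v(J)$ are at least $1,$ and
\begin{equation}\label{heights}
\sum_vn_v\log E_v(J)\leq Dh(t(P))+\Lambda J.
\end{equation}

The condition $\Psi(t,\sigma)\equiv0\pmod{u^n}$ consists of $n$ linear equations over $K$ in $\rho D\geq2n[K:\mathbb{Q}]$ unknowns. By Siegel's lemma and (\ref{heights}), it has a solution $\Psi\neq0$ whose largest coefficient $\|\Psi\|$ satisfies
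\begin{equation}\label{siegel}
\log\|\Psi\|\leq Dh(t(P))+\Lambda n+O(\log n).
\end{equation}

Suppose that $\Psi(t,\sigma)\equiv0\pmod{u^{\nu}}.$ Since $\Psi,$ $t$ and the $\omega_i$ are defined over $k,$ the non-zero polynomial $\Psi(t,S_1,\cdots,S_e)$ vanishes to order $\nu$ at each of the $m$ conjugates of $P.$ Lemma \ref{zero}, with $Z$ equal to $D$ times the polar divisor of $t,$ gives
$$
m(\nu-\rho)\leq\rho(dD+\rho r)=2\kappa dmn+O(1).
$$
So the series $\Psi(t,\sigma)$ is not zero, and its order satisfies (i).

Finally, $|\gamma|_v\leq E_v(\nu)$ at the finite places and $|\gamma|_v\leq\rho D\|\Psi\|E_v(\nu)$ at the infinite ones. The product formula, together with (\ref{heights}) and (\ref{siegel}), gives (ii).
\end{proof}

\section{Proof of Theorem 1.1}

\subsection{Wieferich primes and liftings of frobenius}

There is a $k$-isogeny from $A$ to an abelian variety on which the maximal order $\mathcal{O}_F$ of $F$ acts \cite[\textsection 7]{shi}. A Wieferich prime for a point is also a Wieferich prime for its image, and the hypothesis of Theorem \ref{main}(ii) is preserved by isogenies. So we may assume that $\mathcal{O}_F\subseteq{\rm End}_k(A).$ By our condition on $k,$ the invariant differentials on $A$ have a $k$-basis of eigenvectors for $\mathcal{O}_F.$ Fix an eigenvector $\omega_A$ such that $\omega:=f^*\omega_A\neq0,$ and write $\omega=w\,dt/t.$

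Let $\mathfrak{p}$ be a prime of $k$ with $k_{\mathfrak{p}}=\mathbb{Q}_p.$ After excluding finitely many $\mathfrak{p},$ we may assume the following: $p$ is odd; $X$ and $A$ have smooth proper models over $\mathbb{Z}_p,$ to which $f$ and $t$ extend; the reduction of $t$ is finite and separable of degree $d;$ and $\omega_A$ is integral, with $\omega$ having non-zero reduction. We keep the same letters for the models and for the reductions of functions. Let $\overline{X}$ be the special fiber and $\overline{R}$ the ramification divisor of $t$ on it. By the Riemann--Hurwitz formula, $\deg\overline{R}=r.$

Let $W$ be the ring of Witt vectors of $\overline{\mathbb{F}}_p$ and $\tau$ its frobenius automorphism. For $Q\in X(W)$ with admissible reduction $\overline{Q},$ we put
$$
c_Q:=\frac{t(Q)^p-\tau(t(Q))}{p\,t(Q)^p}\bmod p\ \in\overline{\mathbb{F}}_p.
$$
This does not depend on $\omega_A,$ and it is $0$ if $t(Q)$ is a root of unity.

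\begin{proposition}\label{frobenius}
There are $a\in\mathbb{F}_p^{\times}$ and a function $g\in\mathcal{L}(p\overline{R})$ on $\overline{X}$ such that
\begin{equation}\label{diffeq}
\partial g=w^p-aw,
\end{equation}
and such that
\begin{equation}\label{value}
g(\overline{Q})=c_Q\,w(\overline{Q})^p
\end{equation}
whenever $Q\in X(W)$ has admissible reduction and $f(Q)$ is congruent modulo $p^2$ to a torsion point of $A(W).$
\end{proposition}

\begin{proof}
The frobenius endomorphism of the reduction of $A$ commutes with $F,$ and $F$ is its own commutant in the endomorphism algebra of this reduction \cite[\textsection 4]{st}. Being integral over $\mathbb{Z},$ the frobenius is therefore the reduction of some $\pi\in\mathcal{O}_F.$ It kills differentials, so $\pi^*\omega_A=pa\,\omega_A$ with $a\in\mathbb{Z}_p.$ We also write $a$ for its reduction.

For a flat, $p$-adically complete $\mathbb{Z}_p$-algebra $B,$ the formal integral of $\omega_A$ defines a homomorphism
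$$
\ell:\ker(A(B)\to A(B/p))\to pB.
$$
Since $p$ is odd, $\ell$ agrees modulo $p^2$ with its linear term. Consequently, if $\xi,\xi'\in X(B)$ are congruent modulo $p$ and lie in an open set on which $z$ is an \'{e}tale coordinate, then
\begin{equation}\label{taylor}
\frac1p\ell(f(\xi)-f(\xi'))\equiv\frac{\omega}{dz}(\xi')\cdot\frac{z(\xi)-z(\xi')}{p}\pmod p.
\end{equation}

Let ${\rm Spf}\,B$ be an open subset of the $p$-adic completion of $X,$ with an \'{e}tale coordinate $z.$ It has a unique endomorphism $\phi_z$ which lifts the absolute frobenius and satisfies $\phi_z^*z=z^p.$ The points $f\circ\phi_z$ and $\pi\circ f$ of $A(B)$ agree modulo $p,$ so we can define
$$
g_z:=\frac1p\ell(f\circ\phi_z-\pi\circ f)\in B.
$$
Since $\omega_A$ is invariant, $dg_z=p^{-1}\phi_z^*\omega-a\omega.$ We let $g$ be the reduction of $g_t,$ which is regular on the admissible locus. As $\phi_t^*\omega=p\,\phi_t^*(w)\,dt/t,$ we obtain (\ref{diffeq}).

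The derivations $\partial^p$ and $\partial$ of $\overline{\mathbb{F}}_p(\overline{X})$ agree on $t,$ and hence are equal. If $\partial b=1,$ then $\partial^pb=0,$ which is impossible. Thus
\begin{equation}\label{notexact}
1\notin\partial\,\overline{\mathbb{F}}_p(\overline{X}).
\end{equation}
If $a$ were $0$ in $\mathbb{F}_p,$ then (\ref{diffeq}) would give $\partial(g/w^p)=1.$ So $a\in\mathbb{F}_p^{\times}.$

Next we bound the poles of $g.$ Take a closed point of $\overline{X}$ at which $t$ is regular, and an \'{e}tale coordinate $z$ near it. Applying (\ref{taylor}) with the coordinate $t$ to $\phi_t$ and $\phi_z,$ on the open set where both are defined, we find
$$
g_t-g_z\equiv\Big(\frac{\omega}{dt}\Big)^p\cdot\frac{t^p-\phi_z^*t}{p}\pmod p.
$$
Both $g_z$ and the last factor are regular at the chosen point, and the pole of $\omega/dt$ there is bounded by $\overline{R}.$ At a pole of $t$ we argue in the same way with $1/t,$ noting that $\phi_{1/t}=\phi_t.$ Hence $g\in\mathcal{L}(p\overline{R}).$

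Finally, let $Q$ be as in the statement. The points $\phi_t(Q)$ and $\tau Q$ are congruent modulo $p,$ and
$$
g_t(Q)=\frac1p\ell\big(f(\phi_t(Q))-f(\tau Q)\big)+\frac1p\ell\big(\tau f(Q)-\pi f(Q)\big).
$$
By (\ref{taylor}) the first term reduces to $c_Qw(\overline{Q})^p.$ Let $T\in A(W)$ be a torsion point that is congruent to $f(Q)$ modulo $p^2.$ Then $\tau T-\pi T$ is a torsion point in the kernel of reduction. This kernel is torsion free, because $W$ is unramified and $p$ is odd. So $\tau f(Q)-\pi f(Q)$ is zero modulo $p^2,$ and the second term reduces to $0.$
\end{proof}

\subsection{Proof of Theorem 1.1}

We treat the two parts together, with the following choices of differentials.

$\bullet$ In case (i) we take $e=2.$ We let $\omega_1$ be a non-zero pull-back of an eigenvector, as in \textsection 3.1, and $\omega_2:=dt/t.$

$\bullet$ In case (ii) we take $e=3.$ The pull-backs of the invariant differentials of $A$ form a space whose dimension is that of the abelian subvariety generated by $f(X)-f(X),$ and so is at least $3.$ We let $\omega_1,\omega_2,\omega_3$ be linearly independent pull-backs of eigenvectors.

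In both cases $\omega_i=w_i\,dt/t$ with $w_i\in\mathcal{L}(R).$ No non-trivial combination of the $\omega_i$ is exact, since $dt/t$ has non-zero residues and an exact regular differential is zero. So the results of \textsection 2 apply.

As $\delta_{\beta}(P)\leq1,$ we can enlarge $c$ to cover any finite set of points. By Lemma \ref{eisenstein} we may then assume that $P$ is admissible and has size at most $H=c_0(h(t(P))+1).$ We will show that if $L\geq1$ and $\rho=\binom{L+e}{e}$ satisfy
\begin{equation}\label{condition}
4\kappa d(L+1)\leq\beta\rho,
\end{equation}
then, with $\Lambda$ as in Proposition \ref{aux},
\begin{equation}\label{density}
\delta_{\beta}(P)\leq\frac{6\kappa^2rL(L+1)}{\beta^2}\Big(\frac{3d\Lambda}{m}+\frac{2h(t(P))}{\rho}\Big).
\end{equation}
The proof of (\ref{density}) is valid for any admissible $P$ and any bound $H$ for its size.

Let $\mathcal{S}$ be the set of primes of $k$ that satisfy (\ref{betadef}). Without changing its upper density, we keep only those $\mathfrak{p}$ which are as in \textsection 3.1 for each of the chosen eigenvectors, are unramified in $K=k(P),$ have $p>L,$ and at which the $m$ conjugates of $P$ have distinct admissible reductions.

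From now on $P,$ $\beta$ and $L$ are fixed, and $Y$ is a real number that tends to infinity. Note that $r>0,$ since $X$ has positive genus. Let $\Psi,$ $D,$ $\nu$ and $\gamma$ be given by Proposition \ref{aux} for
$$
n:=\Big\lceil\frac{3rL(L+1)Y}{\beta m}\Big\rceil.
$$

\begin{proposition}\label{divisibility}
Let $Y$ be sufficiently large, and let $\mathfrak{p}\in\mathcal{S}$ satisfy $\nu<p\leq Y.$ Then ${\rm ord}_{\mathfrak{P}}\gamma>0$ for every prime $\mathfrak{P}|\mathfrak{p}$ of $K$ which is Wieferich for $f(P).$
\end{proposition}

\begin{proof}
There are $m$ embeddings $K\to W[1/p]$ which extend $k\to k_{\mathfrak{p}},$ and a prime $\mathfrak{P}|\mathfrak{p}$ is induced by $[\mathbb{F}_{\mathfrak{P}}:\mathbb{F}_p]$ of them. Let $\mathcal{Q}\subseteq X(W)$ be the set of images of $P$ under the embeddings that induce Wieferich primes. It has at least $\beta m$ elements.

Let $a_i$ and $g_i$ be attached to $\omega_i$ by Proposition \ref{frobenius}. For $\omega_2=dt/t$ in case (i) we put $a_2:=1$ and $g_2:=0.$ Since $c_Q=0$ in that case, (\ref{diffeq}) and (\ref{value}) hold for every $i$ and every $Q\in\mathcal{Q}.$ Let $S$ be a variable with $\partial S=1,$ and put
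$$
G:=\Psi\Big(t,\frac{w_1^pS-g_1}{a_1},\cdots,\frac{w_e^pS-g_e}{a_e}\Big)\in\mathbb{F}_p(\overline{X})[S].
$$
This polynomial has degree at most $L.$ Its coefficients lie in $\mathcal{L}(D(t)_{\infty}+Lp\overline{R}),$ where $(t)_{\infty}$ is the polar divisor of $t.$

Fix $Q\in\mathcal{Q},$ and view the series $\sigma_i$ and the number $\gamma$ over $W[1/p]$ through the corresponding embedding. The $s_{ij}$ lie in $W,$ because $\overline{Q}$ is admissible. So the truncation of $\sigma_i$ in degrees less than $p$ has a reduction $\overline{\sigma}_i\in\overline{\mathbb{F}}_p[u],$ and $\partial\overline{\sigma}_i\equiv w_i\pmod{u^{p-1}}.$ Similarly,
$$
s:=c_Q+\sum_{0<j<p}(-1)^{j-1}\frac{u^j}{j}
$$
satisfies $\partial s\equiv1\pmod{u^{p-1}}.$ Consider the expansion of $w_i^ps-g_i-a_i\overline{\sigma}_i$ at $\overline{Q}.$ Its constant term is zero by (\ref{value}), and its derivative is zero modulo $u^{p-1}$ by (\ref{diffeq}). It is therefore zero modulo $u^p.$ This gives
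\begin{equation}\label{key}
G(s)\equiv\Psi(t,\overline{\sigma}_1,\cdots,\overline{\sigma}_e)\pmod{u^p}.
\end{equation}
Since $\nu<p,$ we have $\gamma\in W,$ and the right hand side of (\ref{key}) is congruent to $\overline{\gamma}u^{\nu}$ modulo $u^{\nu+1}.$ In particular, $G$ vanishes to order $\nu$ at $\overline{Q}.$

Suppose that $G\neq0.$ By (\ref{notexact}) we can apply Lemma \ref{zero} over $\overline{\mathbb{F}}_p,$ with one variable. As $\nu\geq n,$ we get
\begin{align*}
\beta m(n-L-1)&\leq(L+1)dD+rL(L+1)p+r(L+1)^2\\
&\leq\frac{\beta mn}{2}+\frac{\beta mn}{3}+O(1),
\end{align*}
by (\ref{condition}) and the choice of $n.$ The implied constant is independent of $\mathfrak{p}$ and $Y,$ so this is impossible for large $Y.$ Hence $G=0,$ and (\ref{key}) shows that $\overline{\gamma}=0$ for every $Q\in\mathcal{Q}.$
\end{proof}

We can now prove (\ref{density}). By Proposition \ref{divisibility}, each $\mathfrak{p}\in\mathcal{S}$ with $\nu<p\leq Y$ contributes at least $\beta m\log p$ to the sum in Proposition \ref{aux}(ii). By the prime ideal theorem, the sum of $\log p$ over the $\mathfrak{p}\in\mathcal{S}$ with $p\leq\nu$ is at most $\nu+o(Y).$ Using $\Lambda\geq1$ and Proposition \ref{aux}(i), we obtain
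\begin{align*}
\sum_{\mathfrak{p}\in\mathcal{S},\ p\leq Y}\log p&\leq\frac{\kappa}{\beta}\big(3\Lambda\nu+2Dh(t(P))\big)+o(Y)\\
&\leq\frac{\kappa^2}{\beta}\Big(6d\Lambda+\frac{4m\,h(t(P))}{\rho}\Big)n+o(Y).
\end{align*}
The upper density of $\mathcal{S}$ is the upper limit of the left hand side divided by $Y.$ Substituting the value of $n$ gives (\ref{density}).

It remains to choose $L.$ In what follows the implied constants depend only on $k,A,X,f$ and $t.$

$\bullet$ In case (i) we have $h(t(P))=0$ and $\rho=(L+1)(L+2)/2.$ We may assume that $\beta\geq1/m,$ since otherwise the assertion is trivial. The integer $L:=\lceil8\kappa d/\beta\rceil-2$ satisfies (\ref{condition}). For this choice $L(L+1)=O(\beta^{-2})$ and $\Lambda=O(\log m),$ so (\ref{density}) gives the bound in (i).

$\bullet$ In case (ii) we have $\rho=(L+1)(L+2)(L+3)/6.$ We may assume that $\beta m^{2/3}\geq24\kappa d,$ since otherwise $\beta^2m^{1/3}=O(1)$ and the assertion is trivial. Then $L:=\lceil m^{1/3}\rceil$ satisfies (\ref{condition}). Both $L(L+1)/m$ and $L(L+1)/\rho$ are $O(m^{-1/3}),$ and $\Lambda=O(h(t(P))+\log m).$ So (\ref{density}) gives the bound in (ii), and Theorem \ref{main} is proved. \qed

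\subsection{Proof of Corollary 1.2}

We take $X=A=E,$ with $f$ the identity and $t=x.$ Then $d=2,$ $r=4$ and $\varphi(N)/\kappa\leq m\leq2\varphi(N).$ Theorem \ref{main}(i) shows that $\delta_1(P)<1$ for large $N,$ which proves (i).

For (ii), let $N$ be prime. For each divisor $l$ of $N-1$ there are at most $l$ classes of order $l$ in $(\mathbb{Z}/N)^{\times}.$ So there are $O(N^{4/5+\varepsilon})$ classes of order less than $N^{4/5}.$ By Dirichlet's theorem, the primes $\mathfrak{p}$ whose residue characteristic lies in one of these classes have upper density $O(N^{-1/5+\varepsilon}).$ Let $\mathfrak{p}\nmid N$ be any other prime of degree one. For every $\mathfrak{P}|\mathfrak{p}$ the field $\mathbb{F}_{\mathfrak{P}}$ contains a primitive $N$-th root of unity, and hence has degree at least $N^{4/5}.$ If one such $\mathfrak{P}$ is Wieferich, then (\ref{betadef}) holds with $\beta=\frac12N^{-1/5}.$ By Theorem \ref{main}(i) these $\mathfrak{p}$ have upper density $O(N^{-1/5}\log N).$

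For (iii), we have $\kappa=2$ and $m\geq N-1\geq10^9.$ We take $\beta=1$ and $L=30,$ so that $\rho=496$ and (\ref{condition}) holds. By Example \ref{example} we can take $H=\log40,$ and then $\Lambda<\log m+14.2.$ Now (\ref{density}) gives
$$
\delta_1(P)\leq535680\cdot\frac{\log m+14.2}{m}<0.019.
$$

Finally, we compare the two definitions of a Wieferich prime. Let $\mathfrak{P}$ be an odd unramified prime of good reduction with $p\nmid\#E(\mathbb{F}_{\mathfrak{P}}).$ Then $E(K_{\mathfrak{P}})$ is the direct sum of the kernel of reduction, which is a torsion free $\mathbb{Z}_p$-module, and a finite group of order $\#E(\mathbb{F}_{\mathfrak{P}}).$ So the two definitions agree at $\mathfrak{P}.$ It is therefore enough to show that the primes $\mathfrak{p}$ of degree one such that $p|\#E(\mathbb{F}_{p^j})$ for some $j\leq m$ have density zero.

Let $b$ be the trace of frobenius at such a prime, and suppose that $p\leq Y.$ Then $|b|\leq2\sqrt{Y}$ and $\#E(\mathbb{F}_{p^j})\equiv1-b^j\pmod p,$ so $b\neq0.$ For each $b$ with $|b|\geq2,$ the non-zero integers $b^j-1$ with $1\leq j\leq m$ have $O_m(\log Y)$ prime factors in total. If $b=\pm1,$ then $4p=1+|\Delta|y^2$ for some integer $y,$ where $\Delta$ is the discriminant of $F.$ Altogether there are $O_m(\sqrt{Y}\log Y)$ such primes, and this completes the proof. \qed

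\end{document}
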